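\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\D}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\hz}[1]{\zeta(#1,\tfrac12)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}

\begin{document}

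\title{Algebraic independence of the special values of spectral zeta functions
for non-commutative harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kimoto and Wakayama expressed the value $\zeta_Q(3)$ of the spectral zeta function of the
non-commutative harmonic oscillator through $\zeta(3)$ and two power series with rational
coefficients. We give such an expression for every $\zeta_Q(k)$ and prove that all the
series occurring in it are algebraically independent. It follows that
$\zeta_Q(2),\zeta_Q(3),\dots$ are algebraically independent on every algebraic curve in
the plane of the parameters $\alpha,\beta$, with the necessary exceptions $\alpha=\beta$
and $\alpha\beta=\text{const}$. We deduce that $\zeta_Q(2),\dots,\zeta_Q(K)$ satisfy no
polynomial relation of a given degree over $\Q$ for all pairs of integer parameters outside
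a set of density zero, with a power saving.

\smallskip\noindent
{\bfseries Keywords:} spectral zeta function, non-commutative harmonic oscillator,
monodromy group, $G$-function, algebraic independence, irrationality.

\smallskip\noindent
{\bfseries 2020 Mathematics Subject Classification:} 11M41, 11J72, 11J91, 34M35.
\end{abstract}

%====================================================
\section{Introduction}
%====================================================

For $\alpha,\beta>0$ with $\alpha\beta>1$, the \emph{non-commutative harmonic oscillator}
of Parmeggiani and Wakayama \cite{PW} is the operator
\begin{equation}
Q=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\frac{-\D_x^2+x^2}{2}
+\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Bigl(x\D_x+\frac12\Bigr)
\end{equation}
on $L^2(\R)\otimes\C^2$. Its spectrum is discrete and positive, and its spectral zeta
function is $\zeta_Q(s)=\Tr Q^{-s}$ for $\Re s>1$. Put
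\begin{equation}
z=\frac1{\alpha\beta},\qquad
c=\frac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}},\qquad
r=\frac{\beta-\alpha}{2\alpha\beta},\qquad
\rho=\frac{\alpha-\beta}{\alpha+\beta},
\end{equation}
so that $r^2=(1-z)c^2\rho^2$, and let
$u(z)=(1-z)^{-1/4}\,{}_2F_1(\frac14,\frac14;1;z)$.
Starting from integrals found by Ichinose and Wakayama \cite{IW}, Ochiai \cite{O} evaluated
$\zeta_Q(2)$, and Kimoto and Wakayama \cite[Theorem 1.1]{KW1} evaluated $\zeta_Q(3)$.
In our notation their results are
\begin{align}
\zeta_Q(2)&=\pi^2(c^2+r^2u^2),\label{eq:Z2}\\
\zeta_Q(3)&=14\zeta(3)(c^3+3cr^2u^2)
-\frac{12cr^2}{\sqrt{1-z}}\sum_{n=1}^\infty\binom{-\frac12}{n}^{\!3}(-z)^n
\sum_{j=0}^{n-1}\frac1{(2j+1)^3}\binom{-\frac12}{j}^{\!-2}.\label{eq:Z3}
\end{align}
The paper \cite{KW1} compares these numbers with those in Ap\'ery's irrationality proofs and
asks about the higher values. It also suggests that $\zeta_Q(2)$ and $\zeta_Q(3)$ may be tied
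by a relation like Euler's conjectural one between $\zeta(2)$, $\zeta(3)$ and $\log2$.

The same authors later proved \cite{K,KW2} that, for every $k\ge2$,
\begin{equation}\label{eq:anomaly}
\zeta_Q(k)=2c^k\Bigl(\hz k+\sum_{1\le j\le k/2}\rho^{2j}R_{k,j}(z)\Bigr),
\qquad \hz k=(2^k-1)\zeta(k).
\end{equation}
The \emph{anomalies} $R_{k,j}$ are given there as sums of $k$-fold integrals of algebraic
functions, and the case $j=1$ is studied through Ap\'ery-like numbers. Nakahama \cite{N}
refined these integrals and extended them to quantum Rabi models. Wakayama and Zudilin
\cite{WZ} evaluated the determinants in the integrands, and announced a decomposition of
$R_{k,j}$ into zeta values according to parity. To our knowledge, the algebraic relations
among the $\zeta_Q(k)$ have not been determined.

The purpose of this paper is to determine them. Part (i) of the following theorem extends
\eqref{eq:Z3} to all $k$. The main assertions are (ii) and (iii), which show that none of the
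series in the extension can be eliminated. Let $\LL$ be the field generated over $\C$ by the
algebraic functions of $z$ and their logarithms. In any given relation, branches are fixed on
a subinterval of $(0,1)$.

\begin{thm}\label{thm:main}
The series $a_{ij}(z),b_{ij}(z)\in\Q[[z]]$ $(i\ge0,\ j\ge1)$ defined recursively in
\S\ref{sec:def} converge for $|z|<1$ and have the following properties.
\begin{enumerate}
\item[\upshape(i)] For all $\alpha,\beta>0$ with $\alpha\beta>1$ we have, as power series
in $\lambda$,
\begin{equation}\label{eq:main}
\sum_{k\ge2}\frac{\zeta_Q(k)}k\lambda^k
=\sum_{l\ge2}\frac{\hz l}{l}\bigl\{(c\lambda+\mathsf a)^l+(c\lambda-\mathsf a)^l\bigr\}
-c\lambda\mathsf b,
\end{equation}
where $\mathsf a=\sum a_{ij}(z)(c\lambda)^{2i}(r\lambda)^{2j-1}$ and
$\mathsf b=\sum b_{ij}(z)(c\lambda)^{2i}(r\lambda)^{2j}$.
\item[\upshape(ii)] The functions $a_{ij}$ and $b_{ij}$, taken together, are algebraically
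independent over $\LL$. So are the anomalies $R_{k,j}$ $(1\le j\le k/2)$.
\item[\upshape(iii)] Let $(\alpha,\beta)$ vary on an arc of an irreducible algebraic curve.
Then $\zeta_Q(2),\zeta_Q(3),\dots$ are algebraically independent over the complex function
field of the curve if and only if the curve is neither the line $\alpha=\beta$ nor a hyperbola
$\alpha\beta=\mathrm{const}$. In that case they are also algebraically independent over $\LL$.
\end{enumerate}
\end{thm}

In particular, no identity of Euler's type holds along any other curve, even if $\log 2$ is
replaced by logarithms of algebraic functions of the parameters.

Theorem \ref{thm:main} has arithmetic consequences. By a \emph{$D$-pair} we mean a pair of
distinct positive algebraic numbers $\alpha,\beta$ of degree at most $D$ with $\alpha\beta>1$.

\begin{thm}\label{thm:almostall}
Fix $K\ge2$, $D\ge1$, a finite-dimensional $\Q$-subspace $V\subset\C$, and a nonconstant
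$\phi\in\Q(y)$ with $\lim_{y\to+\infty}\phi(y)\in(1,\infty]$. There is $\delta\in(0,1)$ such that
all but $O(X^{1-\delta})$ positive integers $n\le X$ have the following property.
For every $D$-pair with $\alpha\beta=\phi(n)$, and every nonzero polynomial $P$ of degree
at most $D$ with coefficients in $V$,
\[
P\bigl(\zeta_Q(2),\zeta_Q(3),\dots,\zeta_Q(K)\bigr)\ne0 .
\]
\end{thm}

For instance, take $\phi(y)=y$ and use the divisor bound. Then
$1,\zeta_Q(2),\zeta_Q(3),\dots,\zeta_Q(K)$ are linearly independent over $\Q$ for all but
$O(X^{2-\delta})$ pairs of positive integers $\alpha,\beta\le X$. The choices $\phi(y)=N+1/y$
with rational $N>1$ show that the rational pairs with this property are dense in the whole
parameter region. Two weaker statements hold for every large $n$.

\begin{thm}\label{thm:all}
Fix $K\ge2$ and $D\ge1$. For every sufficiently large integer $n$ the following hold.
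\begin{enumerate}
\item[\upshape(i)] For every $D$-pair with $\alpha\beta=n$, any two polynomials over $\Q$ of degree
at most $D$ vanishing at $(\zeta_Q(2),\zeta_Q(4),\dots,\zeta_Q(2K))$ have a nonconstant common
factor. In particular, at most one of these $K$ numbers is rational.
\item[\upshape(ii)] For $2\le k\le K$, at most $[k/2]$ unordered $D$-pairs with $\alpha\beta=n$ make
$\zeta_Q(k)$ algebraic of degree at most $D$.
\end{enumerate}
\end{thm}

The plan of the paper is as follows. In \S\ref{sec:def} we define $a_{ij}$ and $b_{ij}$ by means
of a time-dependent Hamiltonian. In \S\ref{sec:formula} we prove \eqref{eq:main} by a calculation
with tridiagonal matrices. The shape of \eqref{eq:main}, two logarithms of gamma functions and a
correction, is that of the connection formula for Heun equations of Bonelli, Iossa, Panea Lichtig
and Tanzini \cite{BIPT}, which Lisovyy and Naidiuk \cite{LN} studied by continued fractions.
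Our Hamiltonian is suggested by isomonodromic deformation, but the proof uses neither theory.

In \S\ref{sec:indep} we compute the Zariski closure of the monodromy group of the variational
equations of all orders, and finish the proof of Theorem \ref{thm:main}. The idea of generating
a large Galois group from low-order variational equations appears in Casale and Weil \cite{CW};
compare also the work of Cantat and Loray \cite{CL} on Painlev\'e VI.
Theorems \ref{thm:almostall} and \ref{thm:all} are proved in \S\ref{sec:arith}, and
\S\ref{sec:remarks} states what remains open.

The appendix, \S\ref{sec:appendix}, supplies the Diophantine tool, by Siegel's method for
$G$-functions \cite{CC,A}. The classical theorems do not suffice for Theorem \ref{thm:almostall},
because the coefficients $\hz l$ in \eqref{eq:main} need not be algebraic. Baldi, Binyamini and
Urbanik \cite[Theorem 4.2]{BBU} have shown, for a general $G$-operator, that among boundedly many
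points depending on a large integer at least one carries no nontrivial relation of a given degree.
Proposition \ref{prop:dioph}(ii) is a counting form of that principle, with the uniformity that
we need.

%====================================================
\section{Definitions and basic properties}\label{sec:def}
%====================================================

We work with formal series in $q,p,S$, and \emph{degree} means total degree in these three
variables. Put $\omega=1+z\sinh^2q$ and
\begin{equation}\label{eq:h}
h=\frac1{4(1-z)}\Bigl(\frac{\omega p^2}{z}+p\sinh2q+\frac34\sinh^2q\Bigr)
+\frac{S^2\sinh^2q}{4\omega}.
\end{equation}
The coefficients of $h$ lie in $\Q[z,z^{-1},(1-z)^{-1}]$. Up to terms of degree at least $6$,
we have $h=h_2+\frac14S^2q^2+h_4$, where
\begin{equation}\label{eq:h24}
h_2=\frac{p^2/z+2pq+\frac34q^2}{4(1-z)},\qquad
h_4=\frac{p^2q^2+\frac43pq^3+\frac14q^4}{4(1-z)}.
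\end{equation}
Write $\{f,g\}=f_pg_q-f_qg_p$ and $\cD=\D_z+\{h,\cdot\}$.

\begin{lem}\label{lem:unique}
Let $F$ be $\Q$ or $\C$. Given $g\in F[[z,q,p,S]]$ and $f_0\in F[[p,S]]$, there is a unique
$f\in F[[z,q,p,S]]$ with $\cD f=g$ and $f|_{z=0}=f_0$.
\end{lem}

\begin{proof}
Write $h=p^2/(4z)+\sum_{m\ge0}h^{(m)}z^m$, $f=\sum f_nz^n$ and $g=\sum g_nz^n$.
The equation amounts to $p\D_qf_0=0$, which holds, together with
\begin{equation}\label{eq:rec}
\Bigl(n+\frac p2\D_q\Bigr)f_n=g_{n-1}-\sum_{m=0}^{n-1}\{h^{(m)},f_{n-1-m}\}\qquad(n\ge1).
\end{equation}
The operator on the left is invertible, since $p\D_q$ is nilpotent in each degree.
\end{proof}

Define $a,b\in\Q[[z,q,p,S]]$ by
\begin{equation}\label{eq:ab}
\cD a=0,\quad a|_{z=0}=p,\qquad\qquad
\cD b=\frac{\sinh^2q}{\omega},\quad b|_{z=0}=0 .
\end{equation}
By uniqueness, both series are even in $S$, while $a$ is odd and $b$ is even in $(q,p)$.
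The equation for $b$ also shows that $b=0$ when $q=p=0$. We may therefore define
$a_{ij}$ and $b_{ij}$ by
\[
a|_{q=0}=\sum_{i\ge0,\,j\ge1}a_{ij}(z)S^{2i}p^{2j-1},\qquad
b|_{q=0}=\sum_{i\ge0,\,j\ge1}b_{ij}(z)S^{2i}p^{2j}.
\]
For example, \eqref{eq:rec} gives
\[
a|_{q=0}=p+\frac p4\Bigl(1+\frac{\frac14-S^2}{1-p^2}\Bigr)z+O(z^2),\qquad
b|_{q=0}=\frac{p^2}{2(1-p^2)}\,z+O(z^2).
\]
We also put
\begin{equation}\label{eq:M}
M=\sum_{l\ge2}\frac{\hz l}l\bigl\{(S+a)^l+(S-a)^l\bigr\}-Sb .
\end{equation}
Since $\cD$ is a derivation,
\begin{equation}\label{eq:DM}
\cD M=-\frac{S\sinh^2q}\omega=-2\D_Sh .
\end{equation}

Hamilton's equations $q'=\D_ph_2$, $p'=-\D_qh_2$ for the quadratic part are equivalent to
\begin{equation}\label{eq:lin}
p=2z(1-z)q'-zq,\qquad
z(1-z)q''+(1-2z)q'-\Bigl(\frac14+\frac1{16(1-z)}\Bigr)q=0 .
\end{equation}
The exponents are $0,0$ at $z=0$; $\pm\frac14$ at $z=1$; and $\frac12,\frac12$ at $z=\infty$.
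Hence $(1-z)^{1/4}q$ satisfies the Gauss equation with parameters $(\frac14,\frac14;1)$, which is
irreducible. In particular $(u,\tilde u)$ is a solution, where $\tilde u=2z(1-z)u'-zu$.
For every solution $(q_1,p_1)$ of \eqref{eq:lin}, the linear form $q_1(z)p-p_1(z)q$ is
annihilated by $\D_z+\{h_2,\cdot\}$. The part of $a$ of degree one is therefore $up-\tilde uq$.
Thus $a_{01}=u$, the series $M$ has no terms of degree less than $2$, and
\begin{equation}\label{eq:M2}
M|_{q=0}=\tfrac12\pi^2(S^2+u^2p^2)+(\text{degree}\ge3).
\end{equation}

By a \emph{$G$-function} we mean a convergent series in $\Q[[x]]$ which satisfies a nonzero linear
differential equation over $\Q(x)$, and whose first $n$ coefficients have a common denominator
$e^{O(n)}$. These series form a ring. It is stable under differentiation, integration, and
substitution of elements of $\Q(x)$ vanishing at $0$. We use the following known theorem.

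\begin{thm}[Chudnovsky, Katz; see \cite{CC}, {\cite[Chapters IV--VI]{A}}]\label{thm:CK}
Let $g$ be a vector of $G$-functions, linearly independent over $\Q(x)$, such that $g'=Ag$ for a
matrix $A$ over $\Q(x)$. Let $T\in\Z[x]$ be a common denominator of $A$, and write
$g^{(j)}/j!=A_jg$. Then there are positive integers $D_l=e^{O(l)}$ such that $D_lT^jA_j$ has
entries in $\Z[x]$ for all $j\le l$. Moreover, all singularities of the system are regular.
\qed
\end{thm}

\begin{lem}\label{lem:G}
The coefficient of any monomial $q^ip^jS^l$ in $a$ or $b$ is a $G$-function of $z$ and converges
for $|z|<1$. Its expansion at a rational $z_*\in(0,1)$ is a $\C$-linear combination of
$G$-functions of $z-z_*$.
\end{lem}

\begin{proof}
Let $z_*\in\Q\cap[0,1)$ and $x=z-z_*$. Let $\mathcal O$ be the ring generated by the
$G$-functions of $x$, by $x^{-1}$ and by $\log x$. It contains $\Q(x)$ and is stable under
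integration.

The system \eqref{eq:lin} has a fundamental matrix over $\mathcal O$. For $z_*=0$, take $u$ and
the classical second solution
\[
u\log z+2(1-z)^{-1/4}\sum_{n\ge1}\frac{(\frac14)_n^2}{n!^2}z^n
\sum_{j<n}\Bigl(\frac1{j+\frac14}-\frac1{j+1}\Bigr).
\]
For $z_*\ne0$, take $\sum_jA_j(z_*)x^j$ and apply Theorem \ref{thm:CK} to $(u,\tilde u)$.
The determinant is a nonzero rational constant, because the system is traceless.

By \eqref{eq:ab}, the coefficients of $a$ and $b$ up to a given degree, together with the
constant $1$, satisfy a linear system over $\Q[z,z^{-1},(1-z)^{-1}]$. It is block triangular
with respect to the degree, and its diagonal blocks are symmetric powers of \eqref{eq:lin}.
By variation of constants it has a fundamental matrix over $\mathcal O$. Express a power series
solution through this matrix and discard the terms containing $\log x$ or a negative power of $x$.
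This writes each component as a $\C$-linear combination of $G$-functions.

For $z_*=0$, a $\Q$-linear projection $\C\to\Q$ shows that our rational series are themselves
$G$-functions. They converge in the unit disc because the system has no singularity in
$0<|z|<1$.
\end{proof}

%====================================================
\section{Explicit formulas for $\zeta_Q(k)$}\label{sec:formula}
%====================================================

In this section we prove Theorem \ref{thm:main}(i). We first place the matrix of $Q$ in a
larger family. Consider the sites $(y,\sigma)$ with $y\in\{\frac12,\frac32,\dots\}$ and
$\sigma=\pm$. Join $(y,\sigma)$ to $(y+2,-\sigma)$ by a bond, said to be of type $\sigma$.
This gives four chains. Let $\cJ$ be a symmetric matrix with diagonal entries $y-s_\sigma$,
whose entry on this bond has square $C_\sigma((y+1)^2-\frac14)$, and whose other entries vanish.
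Here $C_\pm$ and $s_\pm$ are variables, and we write
\[
s_\pm=s\pm p,\qquad \Sigma=C_++C_-,\qquad \Delta=C_+-C_- .
\]
For an integer $Y\ge2$ let $\cJ_Y$ be the restriction of $\cJ$ to the sites with $y<Y$.
Put $t_\sigma(y)=0$ for $y<0$, and for $y>0$ put
\begin{equation}\label{eq:t}
t_\sigma(y)=\frac{C_\sigma((y+1)^2-\frac14)}{(y-s_\sigma)(y+2-s_{-\sigma})}
\cdot\frac1{1-t_{-\sigma}(y-2)}.
\end{equation}
Gaussian elimination along each chain has the pivots $(y-s_\sigma)(1-t_{-\sigma}(y-2))$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda_Y:=\log\frac{\det\cJ_Y}{\prod_{y<Y}y^2}
=\sum_{y<Y}\sum_\sigma\Bigl\{\log\Bigl(1-\frac{s_\sigma}y\Bigr)
+\log\bigl(1-t_\sigma(y-2)\bigr)\Bigr\}.
\end{equation}
We regard this as an element of $\C[[C_\pm,s_\pm]]$. All limits and estimates for such series
are meant coefficientwise. Put $P_\sigma(y)=\sigma\Delta(y^2+\frac34)+2\Sigma y$ and
\[
\cX=\sum_\sigma P_\sigma(s_\sigma)\frac{\D}{\D s_\sigma}
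+\sum_\sigma\bigl(4\Sigma+2p\Delta-2-2\sigma(p+\Delta)\bigr)C_\sigma\frac{\D}{\D C_\sigma}.
\]

\begin{lem}\label{lem:finite}
We have
\[
\cX\Lambda_Y=(4\Sigma+2p\Delta)Y
-\sum_\sigma\ \sum_{y\in\{Y-\frac32,\,Y-\frac12\}}(y+2-s_{-\sigma})\,t_\sigma(y).
\]
\end{lem}

\begin{proof}
Number the sites of one truncated chain by $1,\dots,N$, and let $J$ be the corresponding block of
$\cJ_Y$. Put $d_n=\cJ_{nn}$, $w_n=\cJ_{n,n+1}^2$, $g_n=(J^{-1})_{nn}$ and
$e_n=J_{n,n+1}(J^{-1})_{n,n+1}$, with $w_0=e_0=e_N=0$.
Let $A$ be the strictly upper part of $J$ minus its strictly lower part.
The identity $\Tr([A,J]J^{-1})=0$ reads
\begin{equation}\label{eq:toda}
\sum_{n\le N}(w_n-w_{n-1})g_n+\sum_{n<N}(d_{n+1}-d_n)e_n=w_Ng_N .
\end{equation}
If the $n$th site is $(y,\sigma)$, then $d_{n+1}-d_n=2+2\sigma p$ and $w_n-w_{n-1}=P_\sigma(y)$.
The second equality holds also for $n=1$, since $(y-1)^2=\frac14$ for $y=\frac12,\frac32$.
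Now
\[
P_\sigma(y)=P_\sigma(s_\sigma)+d_n\tau_n,\qquad
\tau_n=\sigma\Delta(y+s_\sigma)+2\Sigma,\qquad
\tau_n+\tau_{n+1}=4\Sigma+2p\Delta-2\sigma\Delta,
\]
and $JJ^{-1}=1$ gives $d_ng_n=1-e_n-e_{n-1}$. So \eqref{eq:toda} becomes
\[
-\sum_{n\le N}P_\sigma(s_\sigma)g_n
+\sum_{n<N}\bigl(4\Sigma+2p\Delta-2-2\sigma(p+\Delta)\bigr)e_n
=\sum_{n\le N}\tau_n-w_Ng_N .
\]
Add this over the four chains. The $g_n$ of type $\sigma$ sum to $-\D\Lambda_Y/\D s_\sigma$,
and the $e_n$ of type $\sigma$ sum to $C_\sigma\D\Lambda_Y/\D C_\sigma$.
The $\tau_n$ sum to $(4\Sigma+2p\Delta)Y$. Finally, $g_N$ is the inverse of the last pivot, so
$w_Ng_N=(y+2-s_{-\sigma})t_\sigma(y)$ at the last site.
\end{proof}

Next we let $Y\to\infty$. Let $t_\pm\in\C[[C_\pm]]$ be the solution of
$t_\sigma(1-t_{-\sigma})=C_\sigma$ without constant terms, and let
$\cE=\sum_\sigma C_\sigma\D/\D C_\sigma$. Then
\[
t_+-t_-=\Delta,\qquad v:=1-t_+-t_-=\sqrt{1-2\Sigma+\Delta^2},\qquad
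\cE v=\frac{\Delta^2-\Sigma}v .
\]
The first factor in \eqref{eq:t} is $C_\sigma(1+2s/y)+O(y^{-2})$. Induction on the degree in
$C_\pm$ therefore gives
\[
t_\sigma(y)=t_\sigma+\frac{2s}y\,\cE t_\sigma+O(y^{-2}).
\]
By \eqref{eq:Lambda} there are $\ell\in\C[[C_\pm]]$, $\ell_1\in s\,\C[[C_\pm]]$ and
$L\in\C[[C_\pm,s_\pm]]$ such that
\begin{equation}\label{eq:L}
\Lambda_Y=Y\ell+\ell_1\sum_{y<Y}\frac1y-L+o(1).
\end{equation}
The double sum in Lemma \ref{lem:finite} is
$\sum_\sigma\{(2Y+2-2s_{-\sigma})t_\sigma+4s\cE t_\sigma\}+o(1)$.
Comparing the coefficients of $Y$ and the constant terms, we get
\begin{equation}\label{eq:XL}
\cX\ell=4\Sigma+2p\Delta-2(1-v),\qquad
\cX L=2(1-v)(1-s)+2p\Delta+\frac{4s(\Sigma-\Delta^2)}v .
\end{equation}

\begin{prop}\label{prop:LM}
After the substitution $C_\pm=ze^{\pm2q}/(4\omega)$, $s=Sv$, we have
\[
M=L+\ell-2\log v-S\int_0^z\frac{\sqrt{1-t}-1}{t(1-t)}\,dt .
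\]
\end{prop}

\begin{proof}
The substitution gives
\[
\Sigma=\frac{z\cosh2q}{2\omega}=1-\frac{2-z}{2\omega},\qquad
\Delta=\frac{z\sinh2q}{2\omega},\qquad v=\frac{\sqrt{1-z}}\omega .
\]
Let $\cY=-2z(1-z)\omega^{-1}\cD$. From \eqref{eq:h} we find
\[
\cY q=-(p+\Delta),\qquad \cY p=2\Sigma p+\Delta(s^2+p^2+\tfrac34).
\]
Using $v^2=1-2\Sigma+\Delta^2$, we then obtain
\[
\cY\log\frac z\omega=-2v^2+2\Delta(p+\Delta)=4\Sigma+2p\Delta-2,\qquad
\cY\log v=2\Sigma+2p\Delta .
\]
These formulas show that $\cY$ agrees with $\cX$ on $C_\pm$, $p$ and $s$, and hence on all
series in these variables. By \eqref{eq:XL},
\[
\cY(L+\ell-2\log v)=S\bigl(4(\Sigma-\Delta^2)-2v(1-v)\bigr)=S\bigl(4(1-\Sigma)-2v-2v^2\bigr).
\]
Dividing by $-2z(1-z)/\omega$ gives
\[
\cD(L+\ell-2\log v)=S\,\frac{\sqrt{1-z}-1}{z(1-z)}-\frac{S\sinh^2q}\omega .
\]
So both sides of the asserted identity satisfy \eqref{eq:DM}. At $z=0$ we have $C_\pm=0$, $v=1$
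and $\ell=0$, and \eqref{eq:Lambda} gives $L=\sum_{l\ge2}\hz l(s_+^l+s_-^l)/l=M|_{z=0}$.
Lemma \ref{lem:unique} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\upshape(i)}]
Let $H=\frac12(-\D_x^2+x^2)$, let $E$ be the second summand of $Q$, and put
$\mathsf A=\diag(\alpha,\beta)$ and $\gamma=\sqrt z$. Then
$Q=\mathsf A^{1/2}(H+\gamma E)\mathsf A^{1/2}$. Hence $\lambda^k\zeta_Q(k)$ is the value of
\[
F_k=\Tr\bigl(\mathsf s(H+\gamma E)^{-1}\bigr)^k,\qquad \mathsf s=\diag(s_+,s_-),
\]
at $\mathsf s=\lambda\mathsf A^{-1}$. In the Hermite basis, $H$ has the eigenvalues
$y=n+\frac12$, and $E$ has the entries $\pm\frac12\sqrt{(n+1)(n+2)}$ on the bonds. So
$H+\gamma E-\mathsf s$ is the matrix $\cJ$ with $C_\pm=z/4$, that is, with $q=0$.

We have $|\langle Ef,f\rangle|\le\|xf\|\,\|f'\|\le\langle Hf,f\rangle$, so
$B=H^{-1/2}EH^{-1/2}$ has norm at most $1$. Also
$(H+\gamma E)^{-1}=H^{-1/2}(1+\gamma B)^{-1}H^{-1/2}$, and $H^{-1/2}$ belongs to the Schatten
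class of exponent $2k$ for $k\ge2$. Thus $F_k$ is holomorphic for $|\gamma|<1$.
The truncations of $H^{-1/2}$ converge in that class. Hence each Taylor coefficient of $F_k/k$ is
the limit of the corresponding coefficient for $\cJ_Y$, which is a coefficient of $-\Lambda_Y$.
By \eqref{eq:L}, the Taylor series of $F_k/k$ is the part of $L|_{q=0}$ of degree $k$.

At $q=0$ the last three terms in Proposition \ref{prop:LM} have degree at most $1$. Therefore
$\sum_{k\ge2}F_k/k=M|_{q=0}$, and in each degree this holds for $|z|<1$ by Lemma \ref{lem:G}.
Finally, $\mathsf s=\lambda\mathsf A^{-1}$ means $p=r\lambda$ and $S=c\lambda$.
\end{proof}

Since $r^2=(1-z)c^2\rho^2$, we recover \eqref{eq:anomaly}, with
\begin{equation}\label{eq:RM}
R_{k,j}(z)=\frac k2(1-z)^j\times\bigl(\text{the coefficient of $S^{k-2j}p^{2j}$ in $M|_{q=0}$}\bigr).
\end{equation}

\begin{rem}
The first three cases of \eqref{eq:main} are \eqref{eq:Z2} and
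\begin{align*}
\zeta_Q(3)&=14\zeta(3)(c^3+3cr^2u^2)-3cr^2b_{01},\\
\zeta_Q(4)&=\tfrac13\pi^4(c^4+6c^2r^2u^2+r^4u^4)+4\pi^2r^2u\,(c^2a_{11}+r^2a_{02}).
\end{align*}
The recursion gives $b_{01}=\frac12z+\frac{63}{128}z^2+\cdots$, in agreement with \eqref{eq:Z3}.
(In the version of \eqref{eq:Z2} quoted in the arXiv text of \cite{KW1}, the prefactor $\frac34$
should be $\frac32$, as the case $\alpha=\beta$ shows.)
\end{rem}

%====================================================
\section{Algebraic independence of $R_{k,j}$ and $\zeta_Q(k)$}\label{sec:indep}
%====================================================

Fix an even $K\ge4$ and a point $z_0\in(0,1)$. In this section all terms of degree greater than
$K$ are discarded. Let $\V_j$ be the space of forms of degree $j$ in $q,p$. Under the Poisson
bracket,
\[
\mathfrak h=\bigoplus_{i\ge0,\ j\ge1,\ 2i+2j\le K}S^{2i}\V_{2j}=\V_2\oplus\mathfrak n
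\]
is a Lie algebra. Here $\V_2\cong\mathfrak{sl}_2$, and $\mathfrak n$ is the nilpotent ideal
spanned by the terms of degree at least $4$. Each $S^{2i}\V_{2j}$ is a nontrivial irreducible
$\V_2$-module, so $\mathfrak h$ is perfect.

Let $W$ be the direct sum of the space of polynomials in $q,p,S$ of degree at most $K$ and a line
$\C\theta$. Since $\D_S$ is a derivation of the bracket, the rules
\[
f\cdot g=\{f,g\},\qquad f\cdot\theta=2\D_Sf
\]
define a faithful representation of $\mathfrak h$ on $W$. The ideal $\mathfrak n$ acts
nilpotently, so $\mathfrak h$ is the Lie algebra of the connected algebraic group
$\GG=SL_2(\C)\ltimes\exp\mathfrak n\subset GL(W)$.
By \eqref{eq:DM}, the function $w=M+\theta$ solves the linear system
\begin{equation}\label{eq:system}
w'+h\cdot w=0\qquad(z\in\C\setminus\{0,1\}).
\end{equation}
As $h$ takes values in $\mathfrak h$, the monodromy group $\Gamma$ of \eqref{eq:system} at $z_0$
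lies in $\GG$.

\begin{prop}\label{prop:dense}
The group $\Gamma$ is Zariski dense in $\GG$.
\end{prop}

\begin{proof}
\emph{Step 1.} The image of $\Gamma$ in $SL_2$ is the monodromy group of \eqref{eq:lin}.
It is irreducible, and it contains a nontrivial unipotent element, coming from $z=0$.
It is therefore dense in $SL_2$.

\emph{Step 2.} Let $U$ be $S^2\V_2$ or $\V_4$, and let $h_U$ be the component of $h$ in $U$.
We claim that the image of $\Gamma$ in the quotient $SL_2\ltimes U$ of $\GG$ is dense.
Acting on $U$ by affine maps, this image is the monodromy group of
\begin{equation}\label{eq:affine}
\D_z\chi+\{h_2,\chi\}+h_U=0,\qquad \chi(z)\in U .
\end{equation}
Its closure meets $U$ in an $SL_2$-stable subspace. If the claim fails, this subspace is zero, and
the closure is isomorphic to $SL_2$. By complete reducibility it then has a fixed point in $U$.
This means that \eqref{eq:affine} has a solution $\chi$ which is single-valued on
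$\C\setminus\{0,1\}$. For every solution $(q(z),p(z))$ of \eqref{eq:lin} we have
\begin{equation}\label{eq:exact}
\frac d{dz}\chi\bigl(z;q(z),p(z)\bigr)=-h_U\bigl(z;q(z),p(z)\bigr).
\end{equation}
In each case we show that a residue prevents this.

Let $U=S^2\V_2$. Near $\infty$, take the solution with $q=z^{-1/2}(1+O(z^{-1}))$. It changes sign
around $\infty$, so $\chi(z;q(z),p(z))$ is single-valued there. But
$h_U=\frac14S^2q^2=\frac14S^2(z^{-1}+O(z^{-2}))$ has no single-valued primitive.

Let $U=\V_4$. Near $1$, take the solutions
\[
(q_\pm,p_\pm)=(1-z)^{\pm1/4}\bigl\{(1,-1\mp\tfrac12)+O(1-z)\bigr\}.
\]
Insert $\xi(q_+,p_+)+\eta(q_-,p_-)$ in \eqref{eq:exact} and take the coefficient of $\xi^2\eta^2$.
On the left we get the derivative of a function which is single-valued around $1$.
For $q=\xi+\eta$ and $p=-\frac12(3\xi+\eta)$, the coefficients of $\xi^2\eta^2$ in
$p^2q^2$, $pq^3$ and $q^4$ are $\frac{11}2$, $-6$ and $6$. By \eqref{eq:h24}, the coefficient
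in $h_4$ is
\[
\frac{\frac{11}2-8+\frac32}{4(1-z)}+O(1)=-\frac1{4(1-z)}+O(1).
\]
This again has no single-valued primitive, and the claim is proved.

\emph{Step 3.} Let $\mathfrak g$ be the Lie algebra of the closure of $\Gamma$. By Step 1, the
image of $\mathfrak g\cap\mathfrak n$ in the degree four part $S^2\V_2\oplus\V_4$ is a
$\V_2$-submodule. By Step 2 it maps onto both summands. These are irreducible and not isomorphic,
so the image is their whole sum. Moreover
\[
\{\V_4,\V_{2j}\}=\V_{2j+2},\qquad \{S^2\V_2,S^{2i}\V_{2j}\}=S^{2i+2}\V_{2j},
\]
because each left side is a nonzero submodule of the irreducible right side. Hence
$\mathfrak g\cap\mathfrak n$ maps onto $\mathfrak n/\{\mathfrak n,\mathfrak n\}$.
Since $\mathfrak n$ is nilpotent, $\mathfrak g\supset\mathfrak n$, and so
$\mathfrak g=\mathfrak h$.
\end{proof}

Let $W_0$ be the span of the monomials $S^ip^{2j}$ with $i\ge0$, $j\ge1$ and $i+2j\le K$.
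Let $\ev\colon W\to W_0$ be the projection which kills $\theta$ and all other monomials.
By \eqref{eq:RM}, the coordinates of $\ev w(z)$ are the functions $\frac2k(1-z)^{-j}R_{k,j}(z)$
with $k\le K$.

\begin{lem}\label{lem:dominant}
The map $\GG\to W_0$, $g\mapsto\ev(g\,w(z_0))$, has Zariski dense image.
\end{lem}

\begin{proof}
Its differential at the identity is $f\mapsto\ev(\{f,M\}+2\D_Sf)$. By \eqref{eq:M2}, up to terms
of higher degree this sends
\[
S^{2i}p^{2j}\longmapsto 4i\,S^{2i-1}p^{2j}\quad(i\ge1),\qquad
S^{2i}p^{2j-1}q\longmapsto-\pi^2u(z_0)^2S^{2i}p^{2j}\quad(i\ge0).
\]
We have $u(z_0)>0$. As $K$ is even, every monomial of $W_0$ occurs on the right. So the
differential is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\upshape(ii)} and {\upshape(iii)}]
Suppose that $P(z;\ev w(z))=0$ for a nonzero polynomial $P$. We may assume that its coefficients
are polynomials in finitely many nonzero algebraic functions $\psi_\nu$ and their logarithms.
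Let $Z\supset\{0,1\}$ be a finite set containing the zeros and singularities of all branches of
the $\psi_\nu$. Choose $z_0\notin Z$ such that $P(z_0;\cdot)\ne0$.

The loops fixing all $\psi_\nu$ form a subgroup $\Pi$ of finite index in
$\pi_1(\C\setminus Z,z_0)$, and $[\Pi,\Pi]$ also fixes the logarithms. By Proposition
\ref{prop:dense}, the image of $\Pi$ in the connected group $\GG$ is dense. Since $\GG$ is
perfect, the image of $[\Pi,\Pi]$ is dense as well. Continuing the relation along the loops in
$[\Pi,\Pi]$, we get $P(z_0;\ev(g\,w(z_0)))=0$ for all $g\in\GG$. This contradicts Lemma
\ref{lem:dominant}. So the $R_{k,j}$ are algebraically independent over $\LL$.

By \eqref{eq:M} and \eqref{eq:RM}, the $R_{k,j}$ with $k\le K$ are polynomials over $\C(z)$ in
the $a_{ij}$ with $2i+2j\le K$ and the $b_{ij}$ with $2i+2j+1\le K$. The two families have the
same number of members, so the second is algebraically independent too. This proves (ii).

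On a curve other than the excluded ones, $z$ is nonconstant, and $c$ and $\rho$ are nonzero
algebraic functions of $z$. By \eqref{eq:anomaly}, the $\zeta_Q(k)$ are then nonconstant affine
forms over $\LL$ in disjoint sets of anomalies. Hence they are algebraically independent over
$\LL$. On the excluded curves, \eqref{eq:anomaly} shows that every $\zeta_Q(k)$ is an algebraic
function. This proves (iii).
\end{proof}

%====================================================
\section{Arithmetic properties of $\zeta_Q(k)$}\label{sec:arith}
%====================================================

We combine Theorem \ref{thm:main} with the following proposition, proved in
\S\ref{sec:appendix}. Its first part is classical \cite{CC}.

\begin{prop}\label{prop:dioph}
Let $f_1(y),\dots,f_e(y)$ be $\C$-linear combinations of $G$-functions of $1/y$, linearly
independent over $\C(y)$.
\begin{enumerate}
\item[\upshape(i)] If the $f_i$ are $G$-functions, then $f_1(n),\dots,f_e(n)$ are linearly independent
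over $\Q$ for all large integers $n$.
\item[\upshape(ii)] Let $V\subset\C$ be a finite-dimensional $\Q$-subspace. There is $\delta\in(0,1)$
such that only $O(X^{1-\delta})$ large integers $n\le X$ admit a nontrivial relation
$\sum v_if_i(n)=0$ with $v_i\in V$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:almostall}]
Suppose that $P$ vanishes for a $D$-pair with $\alpha\beta=\phi(n)$. The field
$F=\Q(\alpha,c)$ contains $\rho$ and has degree at most $2D$. Form the polynomial
\[
\widetilde P=\prod_{\iota\colon F\to\C}
P\Bigl(\Bigl(2\iota(c)^k\Bigl(\hz k+\sum_j\iota(\rho)^{2j}X_{k,j}\Bigr)\Bigr)_{2\le k\le K}\Bigr)
\]
in variables $X_{k,j}$. It is nonzero because $c\rho\ne0$. It has degree at most $2D^2$, and it
vanishes at $X_{k,j}=R_{k,j}(1/\phi(n))$. By Galois invariance, its coefficients are polynomials
over $\Q$ in the coefficients of $P$ and the numbers $\hz k$, of degree bounded in terms of $D$.
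They therefore lie in a finite-dimensional $\Q$-space $V'$ depending only on $V$, $K$ and $D$.

As $y\to\infty$, the function $1/\phi(y)$ tends to a rational number in $[0,1)$. By Lemma
\ref{lem:G}, the monomials of degree at most $2D^2$ in the $R_{k,j}(1/\phi(y))$ are $\C$-linear
combinations of $G$-functions of $1/y$. They are linearly independent over $\C(y)$ by Theorem
\ref{thm:main}(ii), since $y$ is an algebraic function of $z=1/\phi(y)$.
Now apply Proposition \ref{prop:dioph}(ii) to these monomials and $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Below, \emph{bounded} means bounded in terms of $K$ and $D$. Apply Proposition
\ref{prop:dioph}(i) to monomials in the $a_{ij}(1/y)$ and $b_{ij}(1/y)$, which is possible by
Lemma \ref{lem:G} and Theorem \ref{thm:main}(ii). Taking norms, we obtain the following for
large $n$.
\begin{enumerate}
\item[$(*)$] The numbers $a_{ij}(1/n)$, $b_{ij}(1/n)$ with $i+j\le K$ satisfy no nonzero
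polynomial of bounded degree over a number field of bounded degree.
\end{enumerate}

(i) Write $\mathsf a=\sum_mA_m\lambda^{2m-1}$ and let $F=\Q(\alpha,c)$. The $A_m$ are nonzero
linear forms over $F$ in disjoint sets of the $a_{ij}(1/n)$, so $(*)$ holds for $A_1,\dots,A_K$.
By \eqref{eq:main} we have $\zeta_Q(2m)=\Phi_m(\pi^2,A_1,\dots,A_m)$, where the
$\Phi_m\in F[\varpi,X_1,\dots,X_m]$ have bounded degree and satisfy
\[
\Phi_1=\varpi(c^2+X_1^2),\qquad
\Phi_m-2m\varpi X_1X_m\in F[\varpi,X_1,\dots,X_{m-1}]\quad(m\ge2).
\]
Thus the map $(\varpi,X)\mapsto(\varpi,\Phi)$ has finite fibres on the set $\varpi X_1\ne0$.

Suppose that $P_1$ and $P_2$ are coprime relations. In this set, the common zeros of
$P_1\circ\Phi$ and $P_2\circ\Phi$ then have codimension at least $2$. After removing all factors
$\varpi$ and $X_1$, these two polynomials are therefore coprime. They still vanish at
$(\pi^2,A_1,\dots,A_K)$, since $A_1=ru\ne0$. If both involve $\varpi$, their resultant with
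respect to $\varpi$ contradicts $(*)$. Otherwise one of them does so itself.

(ii) Suppose that there are $[k/2]+1$ such pairs. Their values of $\rho^2$ are distinct.
By \eqref{eq:anomaly}, the numbers $\hz k$ and $R_{k,j}(1/n)$ then lie in a number field $F'$
of bounded degree. For even $k$ this contradicts the transcendence of $\pi$.

Let $k=2m+1$, and put $\mathbf b=(b_{m-j,j}(1/n))_{1\le j\le m}$. By \eqref{eq:M} and
\eqref{eq:RM},
\[
\mathbf b=\mathbf v_0+\sum_{l=1}^{m-1}\zeta(2l+1)\mathbf v_l ,
\]
where the entries of the $\mathbf v_l\in\C^m$ are polynomials of bounded degree over $F'$ in the
$a_{ij}(1/n)$. By Cramer's rule there is a nonzero vector $\mathbf w$ with
$\mathbf w\cdot\mathbf v_l=0$ for $1\le l<m$, whose entries are $0$, $\pm1$ or signed minors of
$(\mathbf v_1,\dots,\mathbf v_{m-1})$. Then $\mathbf w\cdot(\mathbf b-\mathbf v_0)=0$ is a
relation in which some $b_{ij}$ occurs with a nonzero coefficient. This contradicts $(*)$.
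\end{proof}

%====================================================
\section{Remarks related to individual parameters}\label{sec:remarks}
%====================================================

Theorem \ref{thm:main} settles the question of algebraic relations among the $\zeta_Q(k)$ as
functions. It also shows that on each non-excluded arc the numbers
$\zeta_Q(2),\zeta_Q(3),\dots$ are algebraically independent over $\Q$ at all but countably many
points. At algebraic points our results are weaker. We have not removed the exceptional set in
Theorem \ref{thm:almostall}. Moreover, that set depends on $K$ and $D$, so we do not obtain
transcendence at any given algebraic point.

\begin{prob}
Is the exceptional set in Theorem \ref{thm:almostall} finite? More strongly, are
$\zeta_Q(2),\zeta_Q(3),\dots$ algebraically independent over $\Q$ whenever $\alpha\ne\beta$
are algebraic?
\end{prob}

The hypothesis $\alpha\ne\beta$ cannot be dropped here or in Theorem \ref{thm:almostall},
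because $3\zeta_Q(4)=\zeta_Q(2)^2$ when $\alpha=\beta$.

%====================================================
\section{Appendix}\label{sec:appendix}
%====================================================

We prove Proposition \ref{prop:dioph}. Let $g=(g_1,\dots,g_\nu)$ be as in Theorem \ref{thm:CK},
regarded as a function of $y=1/x$. The operator $\D_y^l/l!$ is an integral linear combination of
the operators $x^{l+j}\D_x^j/j!$ with $j\le l$. Hence the conclusion of Theorem \ref{thm:CK} also
holds for derivatives in $y$, with a suitable $T\in\Z[y]$.

We use Shidlovskii's lemma \cite[Chapter 3]{Sh} in the following form. Let $G$ be a vector of
power series in $x$, linearly independent over $\C(x)$, which solves a linear system over
$\C(x)$. Then there is a constant $c_0$ with this property: if $P\ne0$ is a polynomial vector of
degree at most $d$, and $P\cdot G$ and its derivatives span a $\C(x)$-space of dimension $m$,
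then $P\cdot G$ vanishes at $0$ to order at most $md+c_0$.

\begin{lem}\label{lem:products}
For each $m\ge1$ there are $\delta\in(0,1)$ and positive integers $B,N_0$ with the following
property. Let $N\ge N_0$ and $0\le t_1<\dots<t_m\le N^\delta$ be integers with
$t_{j+1}-t_j\ge B$. Then the $\nu^m$ products $\prod_jg_{i_j}(N+t_j)$ are linearly independent
over $\Q$.
\end{lem}

\begin{proof}
Put $R=\nu^m$, $G(y)=\bigotimes_jg(y+t_j)$, $\mathbf T(y)=\prod_jT(y+t_j)$ and
$\tau=\deg\mathbf T$. The vector $G$ solves the tensor product system, and $G(N)\ne0$ for large
$N$. So we may assume $R\ge2$. By the Leibniz rule, $G^{(j)}/j!=\mathbf A_jG$, where
$D_l^m\mathbf T^l\mathbf A_j$ has entries in $\Z[y]$ for $j\le l$.

\emph{Step 1: the components of $G$ are linearly independent over $\C(y)$.}
The $g_i$ have rational coefficients, so they are linearly independent over $\C(y)$. The system
for $g$ is regular singular, so every monodromy-stable space of solutions is cut out by linear
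equations over $\C(y)$. Hence the branches of $g$ span all solutions.

Choose $B$ larger than the diameter of the zero set $Z$ of $T$. The sets $Z-t_j$ are then
disjoint, and the map
\[
\pi_1\Bigl(\C\setminus\bigcup_j(Z-t_j)\Bigr)\longrightarrow
\prod_j\pi_1\bigl(\C\setminus(Z-t_j)\bigr)
\]
is surjective. So the branches of the $m$ factors can be chosen independently, and the branches
of $G$ span $\C^R$ at every ordinary point. A relation over $\C(y)$ holds for all branches, and is
therefore zero.

\emph{Step 2: construction of linear forms.}
Let $\eta\in(0,1)$ be small, and put $\delta=\eta^2$. The letter $C$ denotes constants depending
only on $g$ and $m$. We fix $N$ and the $t_j$, and let an integer $d$ tend to infinity. The
symbols $O$ and $o$ may depend on everything fixed.

Put $\mu=[(R-\eta)d]$ and $E=CN^\delta$, with $C$ large. The function $G$ is holomorphic for
$|y|\ge N^\delta+C$, and the expansions of $(y+t_j)^{-i}$ have integer coefficients. Hence the
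coefficient of $y^{-l}$ in $G$ is $O(E^l)$, and the first $\mu$ coefficients are still $O(E^\mu)$
after multiplication by their least common denominator. Siegel's lemma, for $\mu$ equations in
$R(d+1)$ unknowns, gives a nonzero $P\in\Z[y]^R$ of degree at most $d$ such that
$\Phi=P\cdot G$ contains only powers $y^i$ with $i\le d-\mu$, and
\[
\log\|P\|\le\frac{R^2}\eta\,d\log E+o(d).
\]
Here $\|P\|$ is the largest absolute value of a coefficient. Put
$P_l=\sum_{j\le l}P^{(l-j)}\mathbf A_j/(l-j)!$. Then $(P\cdot w)^{(l)}/l!=P_l\cdot w$ for every
solution $w$ of the system.

\emph{Step 3: the forms have full rank.}
Apply Shidlovskii's lemma to $x^d\Phi$. Since $\eta<1$, it shows that
$\Omega=\det(P_0,\dots,P_{R-1})$ is nonzero for large $d$. By Cramer's rule, $G_1\Omega$ is a
combination of $\Phi,\dots,\Phi^{(R-1)}$ whose coefficients are minors of size $R-1$.
Comparing orders at $\infty$, we see that the polynomial $\mathbf T^{R^2}\Omega$ has degree at
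most $Rd-\mu+O(1)=\eta d+O(1)$.

Let $L=[2\eta d]$. If the vectors $P_l(N)$ with $l\le L$ did not span $\Q^R$, some nonzero
solution $w$ would make $P\cdot w$ vanish to order greater than $L$ at $N$. By Cramer's rule
applied to $w$, the determinant $\Omega$ would vanish there to order at least $L-R$. This is
impossible for large $d$.

\emph{Step 4: estimates.}
The vectors $\mathbf p_l=D_L^m\mathbf T(N)^LP_l(N)$ with $l\le L$ are integral. Apply Cauchy's
inequality on the disc $|y-N|\le1$, first to $P\cdot w$ with $w$ in a fixed basis of solutions,
and then to $\Phi$. For $N\ge4E$ this gives
\[
|\mathbf p_l|\le\mathcal H,\qquad |\mathbf p_l\cdot G(N)|\le\mathcal H\,(2E/N)^\mu,
\]
where
\[
\log\mathcal H=d\Bigl(\log2N+\frac{R^2}\eta\log E+2\eta\log(CN^\tau)\Bigr)+o(d).
\]
Suppose that $\mathbf u\cdot G(N)=0$ for a nonzero $\mathbf u\in\Z^R$. By Step 3 we can complete
$\mathbf u$, with $R-1$ of the $\mathbf p_l$, to a nonsingular integer matrix. Cramer's rule gives
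\[
0<|G(N)|=O\bigl(\mathcal H^{R-1}(2E/N)^\mu\bigr).
\]
Take logarithms, divide by $d\log N$ and let $d\to\infty$. We obtain
\[
(R-\eta)(1-\eta^2)\le(R-1)(1+R^2\eta+2\eta\tau)+\frac{C}{\eta\log N}.
\]
This is false if $\eta$ is small in terms of $R$ and $\tau$, and $N_0$ is then large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dioph}]
The $G$-functions occurring in the $f_i$, together with all their derivatives, span a
finite-dimensional $\Q(y)$-space. Choose a basis $g_1,\dots,g_\nu$ among them. Then $f=\mathsf Bg$,
where the entries of $\mathsf B$ lie in $V_1\otimes\Q(y)$ for a finite-dimensional $\Q$-space
$V_1\subset\C$. In case (i) we can take $V_1=\Q$. The matrix $\mathsf B$ has rank $e$, and so does
$\mathsf B(n)$ for large $n$. After enlarging $V$, it is therefore enough to treat $f=g$.
Part (i) is now the case $m=1$ of Lemma \ref{lem:products}.

For (ii), choose $m$ so large that
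\begin{equation}\label{eq:m}
(m+1)^{\dim V}(\nu-1)^m<\nu^m .
\end{equation}
Suppose that $n_j=N+t_j$ $(1\le j\le m)$ are as in Lemma \ref{lem:products}, and that each of them
admits a relation. For each $j$ there are then an index $k_j$ and a nonzero $v_j\in V$ such that
\[
v_jg_i(n_j)\in\sum_{i'\ne k_j}Vg_{i'}(n_j)\qquad(1\le i\le\nu).
\]
So the $\nu^m$ numbers $v_1\cdots v_m\prod_jg_{i_j}(n_j)$ are combinations of $(\nu-1)^m$ fixed
numbers, with coefficients in the span of the $m$-fold products of elements of $V$.
That span has dimension at most $(m+1)^{\dim V}$. By \eqref{eq:m} the $\nu^m$ numbers are linearly
dependent over $\Q$, contrary to the lemma.

Hence, for large $N$, the interval $[N,N+N^\delta]$ contains fewer than $mB$ integers which admit
a relation. Since $O(X^{1-\delta})$ such intervals cover the large integers up to $X$, the
proposition follows.
\end{proof}

\begin{thebibliography}{BIPT}

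\bibitem[A]{A} Y. Andr\'e, \emph{$G$-functions and Geometry},
Aspects of Mathematics E13, Vieweg, 1989.

\bibitem[BBU]{BBU} G. Baldi, G. Binyamini and D. Urbanik,
Algebraic Hodge generic points are dense, arXiv:2606.08882.

\bibitem[BIPT]{BIPT} G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini,
Irregular Liouville correlators and connection formulae for Heun functions,
\emph{Comm. Math. Phys.} \textbf{397} (2023), 635--727.

\bibitem[CL]{CL} S. Cantat and F. Loray,
Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation,
\emph{Ann. Inst. Fourier} \textbf{59} (2009), 2927--2978.

\bibitem[CW]{CW} G. Casale and J.-A. Weil,
Galoisian methods for testing irreducibility of order two nonlinear differential equations,
\emph{Pacific J. Math.} \textbf{297} (2018), 299--337.

\bibitem[CC]{CC} D. V. Chudnovsky and G. V. Chudnovsky,
Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions,
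Lecture Notes in Math. \textbf{1135}, Springer, 1985, 9--51.

\bibitem[IW]{IW} T. Ichinose and M. Wakayama,
Special values of the spectral zeta function of the non-commutative harmonic oscillator and
confluent Heun equations, \emph{Kyushu J. Math.} \textbf{59} (2005), 39--100.

\bibitem[K]{K} K. Kimoto,
Special value formula for the spectral zeta function of the non-commutative harmonic oscillator,
arXiv:0903.5165.

\bibitem[KW1]{KW1} K. Kimoto and M. Wakayama,
Ap\'ery-like numbers arising from special values of spectral zeta functions for non-commutative
harmonic oscillators, \emph{Kyushu J. Math.} \textbf{60} (2006), 383--404; arXiv:math/0603700.

\bibitem[KW2]{KW2} K. Kimoto and M. Wakayama,
Ap\'ery-like numbers for non-commutative harmonic oscillators and automorphic integrals,
\emph{Ann. Inst. Henri Poincar\'e D} \textbf{10} (2023), 205--275; arXiv:1905.01775.

\bibitem[LN]{LN} O. Lisovyy and A. Naidiuk,
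Perturbative connection formulas for Heun equations, arXiv:2208.01604.

\bibitem[N]{N} R. Nakahama,
Special values of spectral zeta functions of one-, two-photon quantum Rabi models and
non-commutative harmonic oscillators, arXiv:2602.01628.

\bibitem[O]{O} H. Ochiai,
A special value of the spectral zeta function of the non-commutative harmonic oscillators,
\emph{Ramanujan J.} \textbf{15} (2008), 31--36.

\bibitem[PW]{PW} A. Parmeggiani and M. Wakayama,
Oscillator representations and systems of ordinary differential equations,
\emph{Proc. Natl. Acad. Sci. USA} \textbf{98} (2001), 26--30.

\bibitem[Sh]{Sh} A. B. Shidlovskii, \emph{Transcendental Numbers}, de Gruyter, 1989.

\bibitem[WZ]{WZ} M. Wakayama and W. Zudilin,
Combinatorics of noncommutative harmonic oscillator determinant, arXiv:2611.07626.

\end{thebibliography}

\end{document}
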